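\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[prop]{}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{prop}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
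\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\RG}{\mathbb{R}\underline{\Gamma}^{\dagger}}
\newcommand{\hdag}{{}^{\dagger}}
\newcommand{\Dc}{D^{\mathrm b}_{\mathrm{coh}}}
\newcommand{\Do}{D^{\mathrm b}_{\mathrm{ovcoh}}}
\newcommand{\Di}{D^{\mathrm b}_{\mathrm{isoc}}}
\newcommand{\Ds}{D^{\mathrm b}_{*}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On proper smooth direct images of overconvergent isocrystals,\\
via relative differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Caro's theorem, the form of Berthelot's conjecture
for arithmetic $\D$-modules, by applying one finiteness statement first to
absolute and then to relative differential operators.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discrete valuation ring $\V$ of mixed characteristic $(0,p)$,
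with fraction field $K$ and perfect residue field $k$. Berthelot's conjecture
\cite[4.3]{Be86} predicts that the relative rigid cohomology of a proper smooth
family $Y'\to Y$ of $k$-varieties consists of overconvergent $F$-isocrystals.
Under lifting hypotheses it was proved by Berthelot and, with coefficients, by
Tsuzuki \cite{Ts} and \'Etesse \cite{Et}. Shiho \cite{Sh} obtained
overconvergence on a dense open subset of the base. Convergent and crystalline
analogues are due to Xu \cite{Xu} and to Di~Proietto, Tonini and Zhang
\cite{DTZ}. Lazda \cite{La} compares the various formulations.

More recently, Ertl and Vezzani \cite{EV} treated constant coefficients by
motivic methods. Qin \cite{Qin} treats arbitrary coefficients by means of six
operations on analytic stacks, and reports an independent proof by D'Addezio.
These are statements about rigid cohomology. The present note concerns the
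formulation in terms of overcoherent arithmetic $\D$-modules, which is a
theorem of Caro.

\bigskip
A pair $(Y,X)$, with $Y$ open in a variety $X$, is \emph{properly
$d$-realizable} when $X$ admits an immersion into a proper smooth formal
$\V$-scheme such that $X\setminus Y$ is cut out by a divisor of the special
fibre. To such a pair one attaches a category $(F\text{-})\Di(Y,X)$ of
overcoherent complexes whose cohomology consists of isocrystals; see
\ref{def-frame} and \ref{def-general}.

\begin{theo*}[{Caro \cite[4.4.3]{Ca15}}]
Let $a\colon (Y',X')\to(Y,X)$ be a morphism of properly $d$-realizable pairs.
Suppose that $X'\to X$ is proper, that $a^{-1}(Y)=Y'$ and that $Y'\to Y$ is
smooth. Then $a_+$ sends $(F\text{-})\Di(Y',X')$ into $(F\text{-})\Di(Y,X)$.
\end{theo*}

Here $Y$ may be singular, $\V$ may be ramified, and the Frobenius structure is
optional. We prove this in \ref{main}. The variant \cite[3.3.1]{Ca15}, in which
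$Y$ is smooth and the formal schemes need not be compactifiable, is
\ref{main-smooth}.

The proof in \cite{Ca15} has two main parts. Overcoherence of direct images
with proper support, and independence of the divisor, are obtained by
d\'evissage into isocrystals and descent along de Jong's alterations. The
$\OO$-coherence of the direct image is obtained by gluing integral crystals of
every level $m$ from local liftings of $Y'$, descending to level $0$ by
Frobenius, and passing to the limit over $m$.

We replace both parts by a single statement (\ref{finite}): over any smooth
base $\cS$, a coherent $\D^\dagger$-module with proper support has a coherent
direct image. For $\cS=\Spf\V$ this yields overcoherence. Next we take for
$\cS$ a local lifting of $Y$. Because $Y'\to Y$ is smooth, an isocrystal on
$Y'$ is already coherent over the operators \emph{relative to $\cS$}
(\ref{relative}). Its direct image is therefore coherent over
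$\D^\dagger_{\cS/\cS,\Q}=\OO_{\cS,\Q}$, which is the desired conclusion.
Relative coherence is a local property and any lattice will do in
\ref{finite}, so there are no crystals to construct or glue. Independence of
the divisor follows from the Berthelot--Kashiwara theorem applied to the graphs
of two functions (\ref{divisor}). Apart from the general formalism recalled in
Section~1, we use no alteration, stratification or Frobenius descent. No result
of \cite{Ca15} is used: even the independence of the frame, which is needed
only to state the theorem for pairs, is proved again in \ref{frames}.

Several of the ideas are borrowed. The proof of \ref{finite} adapts Berthelot's
argument with induced modules for proper morphisms \cite[2.4, 3.5, 4.3]{Be02}.
For realizable morphisms over $\V$, coherence with proper support is known by
work of Caro (see the introduction of \cite{Ca26}). Deducing $\OO$-coherence
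from coherence over relative operators is classical for non-characteristic
complex analytic $\D$-modules; see Schapira and Schneiders \cite{SS}. A related
$p$-adic use of characteristic varieties appears in \cite{CaB}. The reductions
by the graph of a morphism, by a lifting of $Y$, and by base change follow
\cite{Ca15}.

\bigskip
\noindent{\bf Notation.}
We write $\pi$ for a uniformizer of $\V$, a bar for reduction modulo $\pi$, and
an index $\Q$ for $-\otimes\Q$. Formal schemes are smooth, separated and
quasi-compact over $\V$; the special fibre of $\PP$ is $P$, and so on.
Varieties are reduced. Divisors may be empty and are identified with their
supports. The base $\Spf\V$ and empty divisors are dropped from the notation.

\medskip
\noindent{\bf Convention.}
An $F$-complex belongs to one of the categories below exactly when its
underlying complex does, and the operations we use commute with Frobenius
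\cite{Be02,Ca04,Abe}. Our statements thus imply their versions with Frobenius
structure, and we omit ``$(F\text{-})$''.

\section{Background on arithmetic $\D$-modules}

\subsection{Relative operators and direct images}

\begin{para}[Rings of operators]\label{rings}
Let $\PP\to\cS$ be smooth and let $T$ be a divisor of $P$, assumed empty unless
$\cS=\Spf\V$. Put
\[
\A_m=\widehat{\B}^{(m)}_{\PP}(T)\,\widehat\otimes_{\OO_\PP}\,\hD^{(m)}_{\PP/\cS},
\qquad
\A=\varinjlim_m\A_{m,\Q}=\D^\dagger_{\PP/\cS}(\hdag T)_\Q .
\]
Berthelot, who works over a general noetherian base, proves the following for
left and right modules \cite[\S3, 4.2, 4.3]{Be96}.
\begin{enumerate}
\item[(a)] The ring $\A_m$ is coherent and has no $\pi$-torsion. Its sections
on an affine open set form a noetherian $\pi$-adically complete ring. Coherent
modules satisfy Theorems A and B, and their $\pi$-torsion is coherent. We have
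$\bar\A_m=\B_m\otimes_{\OO_P}\D^{(m)}_{P/S}$, where the commutative algebra
$\B_m$ is locally $\OO_P[t]/(h^{p^{m+1}}t)$, for an equation $h$ of $T$.
\item[(b)] The ring $\A$ is coherent and flat over each $\A_m$. Every coherent
$\A$-module comes by extension of scalars from a coherent $\A_m$-module, for
some $m$.
\item[(c)] A coherent $\A$-module which vanishes outside $T$ is zero
\cite[4.3.12]{Be96}.
\end{enumerate}
\end{para}

\begin{para}[Direct image]\label{direct}
Let $f\colon\PP'\to\PP$ be smooth. Primes denote the rings attached to
$\PP'/\cS$ and $f^{-1}T$; in particular $\B'_m=f^*\B_m$. The transfer bimodule
$\T_m=\varprojlim_i f^*(\A_m/\pi^i)$ is an $(\A'_m,f^{-1}\A_m)$-bimodule
without $\pi$-torsion, and $\bar\T_m=f^*\bar\A_m$. On affine open sets it has
$\pi$-adically complete sections and no higher cohomology. With
$\T=\varinjlim\T_{m,\Q}$, the direct image of a coherent complex of right
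$\A'$-modules is
\[
f_{+/\cS}\,\E=\R f_*(\E\Lo_{\A'}\T).
\]
For left modules one twists by the invertible sheaves $\omega_{\PP'/\cS}$ and
$\omega_{\PP/\cS}^{-1}$. Modules are left modules unless stated otherwise.
\end{para}

The next formula is standard. We include the proof since we need it over a
general base.

\begin{lemm}\label{deRham}
Suppose that $T$ is empty and that $f$ has relative dimension $d$. For a
coherent $\A'$-module $\E$, there is an isomorphism in the derived category of
$\OO_{\PP,\Q}$-modules
\[
f_{+/\cS}\,\E\simeq\R f_*(\Omega^\bullet_{\PP'/\PP}\otimes\E)[d].
\]
\end{lemm}

\begin{proof}
It suffices to see that the Spencer complex
$\A'\otimes\bigwedge^{\bullet}\Theta_{\PP'/\PP}$ of the relative tangent sheaf
resolves $\T$. Its analogue over $\bar\A'_0$ is exact in negative degrees,
because the associated graded complex is a Koszul complex. This passes to
$\A'_0$ by completeness and to $\A'$ by flatness.

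For degree $0$, take coordinates $s$ on $\PP/\cS$ and $x$ on $\PP'/\PP$.
Sections of $\A'$ are the series
$\sum c_{\mu\nu}\partial_s^{[\mu]}\partial_x^{[\nu]}$ with
$\|c_{\mu\nu}\|=O(\eta^{|\mu|+|\nu|})$ for some $\eta<1$ \cite[2.4]{Be96}. The
surjection $\A'\to\T$ discards the terms with $\nu\ne0$. If $\nu_i\neq0$, then
$\partial_x^{[\nu]}=\nu_i^{-1}\partial_x^{[\nu-1_i]}\partial_{x_i}$, and the
factor $\nu_i^{-1}$ does not affect the growth condition. So the kernel is
$\sum_i\A'\partial_{x_i}$.
\end{proof}

\subsection{Cohomological operations}

\begin{para}\label{formalism}
Now let $\cS=\Spf\V$. The functors $f_+$ and $f^!$ for an arbitrary morphism
$f$, and the functors $\RG_Z$ and $(\hdag Z)$ for a closed subset $Z$, are
defined on Berthelot's categories of quasi-coherent inductive systems
$\mathsf D(\PP)=\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{qc}}
(\hD^{(\bullet)}_\PP)$. The first two are compatible with composition. We use
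the following properties.
\begin{enumerate}
\item[(F1)] \emph{Coherent complexes} \cite[4.2--4.3]{Be02},
\cite[\S\S2--3, \S5]{Ca16}. Passage to the limit identifies a strictly full
triangulated subcategory $\Dc(\PP,T)$ of $\mathsf D(\PP)$ with $\Dc(\A)$.
Membership in it is local on $\PP$. For $\M\in\Dc(\A_m)$, the complex
$\A\otimes_{\A_m}\M$ corresponds to the system $(\A_n\Lo_{\A_m}\M)_{n\ge m}$.
In the setting of \ref{direct}, the direct image of such a system on $\PP'$ is
computed level by level with the bimodules $\T_n$. For $T\subset T_1$, the
functor $(\hdag T_1)$ induces extension of scalars
$\Dc(\PP,T)\to\Dc(\PP,T_1)$.

\item[(F2)] \emph{Supports} \cite[2.2]{Ca04}, \cite[\S4]{Ca16}. There are
distinguished triangles $\RG_Z\E\to\E\to(\hdag Z)\E$, and
$\RG_Z\RG_{Z'}\simeq\RG_{Z\cap Z'}$,
$(\hdag Z)(\hdag Z')\simeq(\hdag (Z\cup Z'))$. These functors commute with each
other. They commute with $f_+$ and $f^!$, where $Z$ is replaced by $f^{-1}Z$ on
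the source of $f$. An object $\E$ of $\Dc(\PP,T)$ has support in $Z$ if and
only if $\RG_Z\E\to\E$ is an isomorphism (apply \ref{rings}(c) to
$(\hdag H)\E$, for divisors $H$ cutting out $Z$).

\item[(F3)] \emph{Base change} \cite[5.7]{Abe}, \cite[5.4.6]{Ca16}. Let
$f\colon\PP'\to\PP$ and $g\colon\QQ\to\PP$ be smooth, and let $f_1$, $g_1$ be
the projections from $\PP'\times_\PP\QQ$ to $\QQ$, $\PP'$. Then
$g^!f_+\simeq f_{1+}g_1^!$.
\end{enumerate}
An object $\E$ of $\Dc(\PP,T)$ is \emph{overcoherent} if
$(\hdag H)g^!\E\in\Dc(\QQ,g^{-1}T)$ for every smooth $g\colon\QQ\to\PP$ and
every divisor $H$ of $Q$. This condition is local, can be tested on cohomology
modules, and is preserved by smooth inverse images and by the functors in (F2)
\cite[3.1]{Ca04}, \cite[5.4]{Ca16}.
\begin{enumerate}
\item[(F4)] \emph{The Berthelot--Kashiwara theorem} \cite[5.3.3]{Be02},
\cite[3.1.6]{Ca04}, \cite[\S5]{Ca16}. Let $u\colon\ZZ\hookrightarrow\PP$ be a
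closed immersion. Then $u_+u^!\simeq\RG_Z$. If $u^{-1}T$ is a divisor, $u_+$
and $u^!$ are quasi-inverse $t$-exact equivalences between $\Dc(\ZZ,u^{-1}T)$
and the category of objects of $\Dc(\PP,T)$ with support in $Z$. Both respect
supports and overcoherence.
\end{enumerate}
\end{para}

\subsection{Categories attached to $d$-frames}

\begin{para}[Convergent isocrystals]\label{convergent}
Let $Y$ be a smooth closed subvariety of the special fibre of $\U$. We call a
coherent $\D^\dagger_{\U,\Q}$-module a \emph{convergent isocrystal on $Y$} if,
locally on $\U$, it has the form $v_+\G$, where $v\colon\Y\hookrightarrow\U$
lifts $Y\subset U$ and $\G$ is coherent over both $\D^\dagger_{\Y,\Q}$ and
$\OO_{\Y,\Q}$. The condition does not depend on the lifting, and describes the
essential image of $\mathrm{sp}_{Y\hookrightarrow\U,+}$ \cite[2.5.10]{Ca09}. By
transitivity of direct images, the equivalences (F4) respect it.
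\end{para}

\begin{defi}\label{def-frame}
A \emph{$d$-frame} $(\PP,T,X)$ consists of a formal scheme $\PP$, a divisor $T$
of $P$ and a closed subvariety $X$ of $P$. Its underlying pair is $(Y,X)$,
where $Y=X\setminus T$. A morphism $\theta\colon(\PP',T',X')\to(\PP,T,X)$ is a
morphism $f\colon\PP'\to\PP$ with $f(X')\subset X$ and $f(Y')\subset Y$. We
write $a\colon X'\to X$ for the induced map, and put
$\theta^!=\RG_{X'}(\hdag T')f^!$.

The objects of $\Dc(\PP,T)$ with support in $X$ form $\Dc(\PP,T,X)$, and the
overcoherent ones form $\Do(\PP,T,X)$. When $Y$ is smooth, $\Di(\PP,T,X)$
consists of the objects of $\Do(\PP,T,X)$ whose cohomology modules restrict on
$\PP\setminus T$ to convergent isocrystals on $Y$. The symbol $\Ds$ stands for
any of the three, with $Y$ smooth in the last case.
\end{defi}

\section{On the coherence of direct images with proper support}

The aim of this section is Theorem \ref{overcoherent}. We first reduce to a
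smooth morphism of formal schemes, and then prove the finiteness statement.

\subsection{Independence of the divisor}

\begin{lemm}\label{divisor}
If the divisors $T_1$ and $T_2$ of $P$ satisfy $T_1\cap X=T_2\cap X$ as sets,
then $\Ds(\PP,T_1,X)=\Ds(\PP,T_2,X)$ inside $\mathsf D(\PP)$.
\end{lemm}

\begin{proof}
Let $\E\in\Dc(\PP,T_1,X)$. We first show that $\E\in\Dc(\PP,T_2)$.

1) By (F2), $\RG_{T_2}\E\simeq\RG_{T_2\cap X}\E\simeq\RG_{T_1}\E=0$, so that
$\E\simeq(\hdag T_2)\E$. By (F1) this settles the case $T_1\subset T_2$.

2) In general we may suppose that $\PP$ is affine and connected and that
$T_i=V(h_i)$. If $X\subset T_1$, then $\E=0$ by \ref{rings}(c). Otherwise the
Nullstellensatz gives $n\ge1$ and a function $c$ on $P$ such that $ch_1$ and
$h_2^n$ have the same nonzero restriction to $X$. By 1), we have
$\E\in\Dc(\PP,V(ch_1),X)$.

Let $u,v\colon\PP\hookrightarrow\PP\times\widehat{\mathbb A}^1$ be the graphs
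of liftings of $ch_1$ and $h_2^n$. They agree on $X$, and they pull the divisor
$H=P\times\{0\}$ back to $V(ch_1)$ and $T_2$. So $u_+\E$ lies in
$\Dc(\PP\times\widehat{\mathbb A}^1,H)$ and has support in $u(X)\subset v(P)$.
By (F4), $u_+\E\simeq v_+\F$ for some $\F\in\Dc(\PP,T_2)$. Taking direct images
by the projection to $\PP$ gives $\E\simeq\F$.

3) The overcoherent case follows by applying the coherent case to the complexes
$(\hdag H)g^!\E$ in the definition of overcoherence, which have support in
$g^{-1}X$. The isocrystal condition only concerns a neighbourhood of $Y$, which
may be chosen disjoint from both divisors.
\end{proof}

\begin{para}[Reduction to a smooth morphism]\label{reduction}
Consider a morphism of $d$-frames with $a^{-1}(Y)=Y'$. Write $f=q\gamma$, with
$\gamma\colon\PP'\hookrightarrow\PP'\times\PP$ the graph and $q$ the second
projection. By (F4) and \ref{divisor}, $\gamma_+$ sends $\Ds(\PP',T',X')$ to
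\[
\Ds(\PP'\times\PP,\,T'\times P,\,X')=\Ds(\PP'\times\PP,\,q^{-1}T,\,X').
\]
To study $f_+=q_+\gamma_+$, we may therefore suppose that $f$ is smooth and
$T'=f^{-1}T$.
\end{para}

\subsection{Finiteness over a smooth base}

\begin{prop}\label{finite}
In the setting of \ref{direct}, let $\E\in\Dc(\A')$ have support in a closed
subset $Z$ of $P'$ which is proper over $P$. Then $f_{+/\cS}\,\E$ has
$\A$-coherent cohomology. If $\cS=\Spf\V$, then the object $f_+\E$ of
$\mathsf D(\PP)$ lies in $\Dc(\PP,T)$.
\end{prop}

We use the basic properties of derived $\pi$-completeness for $\V$-modules
\cite[Tag 091N]{St}. A complex is derived complete exactly when its cohomology
modules are. Derived complete modules include the $\pi$-adically complete ones
and are stable under kernels, cokernels and extensions. Such a module $N$
vanishes if $N=\pi N$.

\begin{proof}
We use right modules. We may suppose that $\PP$ is affine and, by truncation,
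that $\E$ is a module.

1) \emph{A model with support in $Z$.} Write $\E=\M\otimes_{\A'_m}\A'$ with $\M$
coherent. As $P'\setminus Z$ is quasi-compact and $\M$ is locally finitely
generated, $\M\otimes_{\A'_m}\A'_{n,\Q}$ vanishes outside $Z$ for large $n$.
Replace $\M$ by the quotient of $\M\otimes_{\A'_m}\A'_n$ by its $\pi$-torsion,
and $m$ by $n$. Now $\M$ has no $\pi$-torsion and has support in $Z$.

For $n\ge m$ and an affine open subset $W$ of $P$, put
\[
C_{n,W}=\R\Gamma(f^{-1}W,\ \M\Lo_{\A'_m}\T_n),\qquad
C=C_{m,P},\qquad A=\A_m(P).
\]
We claim that
\begin{equation}\label{claim}
\text{each $H^j(C)$ is finitely generated over $A$, and }\
C\Lo_A\A_n(W)\overset{\sim}{\longrightarrow}C_{n,W}.
\end{equation}

2) \emph{The claim modulo $\pi$.} For a coherent $\bar\A'_m$-module $\NN$ with
support in $Z$, put
\[
\bar C_{n,W}(\NN)=\R\Gamma(f^{-1}W,\ \NN\Lo_{\bar\A'_m}f^*\bar\A_n).
\]
Since $\M$, $\A'_m$ and $\T_n$ have no $\pi$-torsion,
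$C_{n,W}\Lo_\V k=\bar C_{n,W}(\bar\M)$. We prove the analogue of \eqref{claim}
over $\bar A$ for every $\NN$.

Suppose first that $\NN=\F\otimes_{\B'_m}\bar\A'_m$ is induced from a coherent
$\B'_m$-module $\F$ with support in $Z$, and put $B=\B_m(P)$. The ring
$\bar\A'_m$ is locally free over $\B'_m$, and $\Spec\B'_m\to\Spec B$ is flat,
being a base change of $P'\to P$. Hence the projection formula gives
\[
\bar C_{n,W}(\NN)=\R\Gamma(f^{-1}W,\ \F\Lo_{\B'_m}f^*\bar\A_n)
\simeq\R\Gamma(P',\F)\Lo_B\bar\A_n(W).
\]
As a sheaf on $\Spec\B'_m$, $\F$ has proper support over the noetherian ring
$B$. So $\R\Gamma(P',\F)$ has bounded, finitely generated cohomology
\cite[3.2.4]{EGA}. Both assertions follow from the formula.

An arbitrary $\NN$ is quasi-coherent, so it is generated over $\bar\A'_m$ by a
coherent $\B'_m$-submodule, which has support in $Z$. Repeating this with
kernels, we resolve $\NN$ on the left by induced modules as above. Truncating
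the resolution in degree $-r$ changes the cohomology of the complexes in
question only in degrees $\le\dim P'-r$. Letting $r$ grow proves both
assertions for $\NN$.

3) \emph{Lifting.} The complex $C_{n,W}$ is bounded above and derived complete.
Indeed, on an affine open subset $U$ of $P'$, a resolution of $\M$ by finite
free modules represents $\R\Gamma(U,\M\Lo\T_n)$ by a complex of finite sums of
copies of the complete module $\T_n(U)$. One concludes with a finite affine
covering of $f^{-1}W$.

The module $H^j(C)/\pi$ embeds in $H^j(C\Lo_\V k)$, so it is finitely generated
by 2). Choose a map $A^r\to H^j(C)$ which is surjective modulo $\pi$. Its
cokernel is derived complete and $\pi$-divisible, hence zero. Thus $C$ is
represented by a bounded above complex of finite free $A$-modules, and
$C\Lo_A\A_n(W)$ is derived complete. The cone of the map in \eqref{claim} is
then derived complete, and $\pi$ acts invertibly on it by 2). So it vanishes,
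which proves the claim.

4) \emph{Conclusion.} By \eqref{claim}, the natural morphism of inductive
systems
\[
(C\Lo_A\A_n)_{n\ge m}\longrightarrow
\bigl(\R f_*(\M\Lo_{\A'_m}\T_n)\bigr)_{n\ge m}
\]
is an isomorphism. With (F1), this gives the last assertion. Now invert $p$ and
pass to the limit, which commutes with $\R f_*$ on noetherian spaces. Since
$\A'$ is flat over $\A'_m$, we get $C\Lo_A\A\simeq f_{+/\cS}\,\E$. The left
side is a complex of finite free $\A$-modules, so its cohomology is coherent.
\end{proof}

\subsection{Stability of overcoherence}

\begin{theo}\label{overcoherent}
Let $(\PP',T',X')\to(\PP,T,X)$ be a morphism of $d$-frames with $a$ proper and
$a^{-1}(Y)=Y'$. Then $f_+$ sends $\Dc(\PP',T',X')$ into $\Dc(\PP,T,X)$, and
$\Do(\PP',T',X')$ into $\Do(\PP,T,X)$.
\end{theo}

\begin{proof}
By \ref{reduction} we may suppose that $f$ is smooth and $T'=f^{-1}T$. The
coherent case is then \ref{finite}. Let $\E$ be overcoherent,
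$g\colon\QQ\to\PP$ smooth and $H$ a divisor of $Q$. By (F2) and (F3),
\[
(\hdag H)\,g^!f_+\E\simeq f_{1+}\bigl((\hdag f_1^{-1}H)\,g_1^!\E\bigr).
\]
The complex in parentheses lies in $\Dc(\PP'\times_\PP\QQ,f_1^{-1}g^{-1}T)$ by
overcoherence. It has support in $X'\times_PQ$, which is proper over $Q$. So
\ref{finite} applies again.
\end{proof}

\section{Overconvergence of the direct image}

\subsection{Coherence over relative operators}

Recall that a finite module over a noetherian Banach $K$-algebra has a
canonical Banach topology, for which linear maps to Banach modules are
continuous. If the module is also finite over a noetherian Banach subalgebra,
the two topologies agree by the open mapping theorem. The first lemma is
Berthelot's density argument \cite[3.1]{Be90}, carried out over a base.

\begin{lemm}\label{density}
Let $\ZZ\to\cS$ be smooth. A $\D^\dagger_{\ZZ/\cS,\Q}$-module $\G$ which is
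coherent over $\OO_{\ZZ,\Q}$ is coherent over $\D^\dagger_{\ZZ/\cS,\Q}$.
\end{lemm}

\begin{proof}
Suppose that $\ZZ$ is affine with coordinates over $\cS$. Then $G=\G(Z)$ is
finitely presented over the noetherian ring $D=\hD^{(0)}_{\ZZ/\cS,\Q}(Z)$, and
it suffices to show that $\D^\dagger_{\ZZ/\cS,\Q}\otimes_DG\to\G$ is an
isomorphism. For $m\geq 0$ and an affine open subset $W$, consider the action
\[
\alpha\colon\hD^{(m)}_{\ZZ/\cS,\Q}(W)\otimes_DG\longrightarrow
\G(W)=\OO_\ZZ(W)\otimes_{\OO_\ZZ(Z)}G .
\]
It has the $\OO_\ZZ(W)$-linear section $\sigma(c\otimes e)=c\otimes e$. By the
facts just recalled, $\alpha$ and $\sigma$ are continuous maps of Banach
spaces. The composite $\sigma\alpha$ fixes the elements
$c\,\partial^\nu\otimes e=c\otimes\partial^\nu e$, which span a dense subspace.
So $\sigma\alpha$ is the identity and $\alpha$ is bijective. Pass to the limit
over $m$.
\end{proof}

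The smoothness of $Y'\to Y$ enters through the following lemma.

\begin{lemm}[Relative coherence]\label{relative}
Let $\QQ\to\cS$ be smooth and let $Z\subset Q$ be closed and smooth over $S$.
If a $\D^\dagger_{\QQ,\Q}$-module $\E$ is a convergent isocrystal on $Z$, then
it is coherent over the subring $\D^\dagger_{\QQ/\cS,\Q}$.
\end{lemm}

\begin{proof}
The question is local on $\QQ$, so let $\E=v_+\G$, with
$v\colon\ZZ\hookrightarrow\QQ$ as in \ref{convergent}. The morphism
$\ZZ\to\cS$ is smooth, since its reduction is. We can thus choose coordinates
$s$ on $\cS$ and $(x,y)$ on $\QQ/\cS$ such that $\ZZ$ is defined by
$y_1=\dots=y_c=0$ and $x$ is a system of coordinates on $\ZZ/\cS$. Use them to
trivialize the canonical sheaves.

Let $\cS_0$ be either $\Spf\V$ or $\cS$, and put
\[
\mathcal L_m=\hD^{(m)}_{\QQ/\cS_0,\Q}\Big/\sum_i\hD^{(m)}_{\QQ/\cS_0,\Q}\,y_i,
\qquad
\E_m(\cS_0)=\mathcal L_m\otimes_{\hD^{(m)}_{\ZZ/\cS_0,\Q}}\G .
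\]
By the definition of $v_+$, we have $\E=\varinjlim_m\E_m(\Spf\V)$.

On an affine open set, let $D$ and $G$ be the sections of
$\hD^{(m)}_{\ZZ/\cS_0,\Q}$ and $\G$. A section of $\mathcal L_m$ is uniquely a
series $\sum_{\nu\in\mathbb N^c}\partial_y^{\langle\nu\rangle_{(m)}}R_\nu$ with
$R_\nu\to0$ in $D$. So these sections form the right $D$-module $c_0(D)$ of
families tending to zero. By the open mapping theorem, $c_0$ preserves the
exactness of a finite presentation of $G$, whence $c_0(D)\otimes_DG=c_0(G)$.
The topology on $G$ is its topology as a finite module over the ring of
functions. Hence $c_0(G)$ is the same for both choices of $\cS_0$, and the
natural $\hD^{(m)}_{\QQ/\cS,\Q}$-linear map $\E_m(\cS)\to\E_m(\Spf\V)$ is an
isomorphism. In the limit,
\[
\E\simeq\Bigl(\D^\dagger_{\QQ/\cS,\Q}\Big/\sum_i\D^\dagger_{\QQ/\cS,\Q}\,y_i\Bigr)
\otimes_{\D^\dagger_{\ZZ/\cS,\Q}}\G .
\]
The first factor is coherent over $\D^\dagger_{\QQ/\cS,\Q}$, and $\G$ is
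locally finitely presented over $\D^\dagger_{\ZZ/\cS,\Q}$ by \ref{density}. So
$\E$ is locally the cokernel of a map of coherent
$\D^\dagger_{\QQ/\cS,\Q}$-modules.
\end{proof}

\subsection{Preservation of convergence and of overconvergence}

\begin{prop}\label{O-coherent}
Let $g\colon\QQ\to\cS$ be smooth, let $Z\subset Q$ be closed, proper and smooth
over $S$, and let $\E$ be a convergent isocrystal on $Z$. Then $g_+\E$ has
$\OO_{\cS,\Q}$-coherent cohomology.
\end{prop}

\begin{proof}
By \ref{relative}, $\E$ is coherent over $\D^\dagger_{\QQ/\cS,\Q}$. Apply
\ref{finite} to $g$ over the base $\cS$: the cohomology of $g_{+/\cS}\,\E$ is
coherent over $\D^\dagger_{\cS/\cS,\Q}=\OO_{\cS,\Q}$. By \ref{deRham}, $g_+\E$
and $g_{+/\cS}\,\E$ are computed by the same de Rham complex.
\end{proof}

\begin{theo}\label{main-smooth}
Let $(\PP',T',X')\to(\PP,T,X)$ be a morphism of $d$-frames with $a$ proper and
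$a^{-1}(Y)=Y'$. Suppose that $Y$ and $Y'\to Y$ are smooth. Then $f_+$ sends
$\Di(\PP',T',X')$ into $\Di(\PP,T,X)$.
\end{theo}

\begin{proof}
By \ref{reduction} we may suppose that $f$ is smooth and $T'=f^{-1}T$. Let
$\E'\in\Di(\PP',T',X')$. By \ref{overcoherent}, $f_+\E'\in\Do(\PP,T,X)$. The
remaining condition is local on $\PP\setminus T$. So we may suppose that $T$ is
empty and that $Y\subset P$ lifts to $v\colon\Y\hookrightarrow\PP$.

Put $\QQ=\PP'\times_\PP\Y$, with projections $w\colon\QQ\hookrightarrow\PP'$
and $g\colon\QQ\to\Y$. By (F4), $\E'\simeq w_+\E$, where the cohomology modules
of $\E$ are convergent isocrystals on $Y'\subset Q$. The cohomology of $g_+\E$
is coherent over $\D^\dagger_{\Y,\Q}$ by \ref{finite}, and over $\OO_{\Y,\Q}$
by \ref{O-coherent} and truncation. Hence
$\mathcal H^jf_+\E'\simeq v_+\mathcal H^jg_+\E$ is a convergent isocrystal
on $Y$.
\end{proof}

\section{Pairs of varieties and the general case}

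A pair is \emph{$d$-realizable} if it underlies a $d$-frame. A properly
$d$-realizable pair is $d$-realizable: pass to an open formal subscheme in
which $X$ is closed. We check that our categories depend only on the pair, and
then remove the hypothesis that $Y$ is smooth.

\subsection{Independence of the frame}

\begin{prop}\label{frames}
Let $\theta\colon(\PP',T',X)\to(\PP,T,X)$ be a morphism of $d$-frames which is
the identity on $(Y,X)$, with $f$ smooth. Then
$f_+\colon\Ds(\PP',T',X)\to\Ds(\PP,T,X)$ is an equivalence, with quasi-inverse
$\theta^!$.
\end{prop}

\begin{proof}
By \ref{divisor} we may take $T'=f^{-1}T$. By \ref{finite}, $f_+$ is defined on
the coherent categories.

1) \emph{The local case.} Replacing $\PP'$ by an open neighbourhood of $X$
changes neither the category nor $f_+$. Over a sufficiently small affine open
subset of $\PP$, we may therefore suppose that both $\PP$ and $\PP'$ are
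affine. Choose a closed $\PP$-immersion
$\iota\colon\PP'\hookrightarrow\PP\times\widehat{\mathbb A}^r$. Lift the $r$
coordinates of $\iota|_X$ to functions on $\PP$. They define a section $s$ of
the projection $q\colon\PP\times\widehat{\mathbb A}^r\to\PP$ which agrees with
$\iota$ on $X$. By (F4),
\[
f_+=q_+\iota_+\simeq q_+s_+s^!\iota_+=s^!\iota_+ ,
\]
and this is a $t$-exact equivalence for each of the three categories.

2) \emph{The global case.} By 1), $f_+$ is $t$-exact, and the canonical
morphism
\[
\R f_*\R\mathcal Hom_{\A'}(\E,\F)\longrightarrow
\R\mathcal Hom_{\A}(f_+\E,f_+\F)
\]
is bijective on hypercohomology over a basis of open sets, for all
$\E,\F\in\Dc(\PP',T',X)$. It is thus an isomorphism, and $f_+$ is fully
faithful over every open set. The local preimages of a coherent module with
support in $X$ therefore glue. The essential image is triangulated and contains
these modules, so it is all of $\Dc(\PP,T,X)$. The two subcategories correspond
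by 1), since they are defined by local conditions.

3) \emph{The inverse.} Let $p_1,p_2$ be the projections of
$\PP'\times_\PP\PP'$ and $\delta$ its diagonal. We have
$p_1^{-1}X\cap p_2^{-1}X=\delta(X)=p_1^{-1}X\cap\delta(P')$. So (F2)--(F4) give
\[
\theta^!f_+\E\simeq p_{2+}\RG_{p_2^{-1}X}\,p_1^!\E
\simeq p_{2+}\RG_{\delta(P')}\,p_1^!\E
\simeq p_{2+}\delta_+\delta^!p_1^!\E\simeq\E. \qedhere
\]
\end{proof}

\begin{para}\label{pairs}
Let $a\colon(Y',X')\to(Y,X)$ be a morphism of pairs with frames $(\PP',T',X')$
and $(\PP,T,X)$. Then
\[
\bigl(\PP'\times\PP,\ (T'\times P)\cup(P'\times T),\ X'\bigr)
\]
is another frame of $(Y',X')$, and its second projection is a smooth morphism
of frames inducing $a$. Taking for $a$ the identity, \ref{frames} identifies
the categories attached to any two frames of $(Y,X)$. These are the
identifications of \cite{Ca15}; they are transitive, as one sees on a triple
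product. We write $\Do(Y,X)$ for the resulting overcoherent category.

For a morphism of frames $\theta$ inducing $a$, put $a^!=\theta^!$ and, when
$a$ is proper and $a^{-1}(Y)=Y'$, put $a_+=f_+$. Two choices of $\theta$ are
dominated by their product. Since $f_+$ and, by (F2), $\theta^!$ are compatible
with composition, $a_+$ and $a^!$ do not depend on the choice.
\end{para}

\subsection{Isocrystals over a possibly singular base}

\begin{defi}[{\cite[4.4.1]{Ca15}}]\label{def-general}
Let $(Y,X)$ be properly $d$-realizable. A \emph{test morphism} is a morphism
$c\colon(Y_1,X_1)\to(Y,X)$ of properly $d$-realizable pairs with $Y_1$ smooth.
An object $\E$ of $\Do(Y,X)$ belongs to $\Di(Y,X)$ if, for every test morphism,
$c^!\E$ lies in $\Di(\PP_1,T_1,X_1)$ for one, and hence every, frame of
$(Y_1,X_1)$.
\end{defi}

\begin{theo}\label{main}
Let $a\colon(Y',X')\to(Y,X)$ be a morphism of properly $d$-realizable pairs,
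with $X'\to X$ proper, $a^{-1}(Y)=Y'$ and $Y'\to Y$ smooth. Then $a_+$ sends
$\Di(Y',X')$ into $\Di(Y,X)$.
\end{theo}

\begin{proof}
Let $\E\in\Di(Y',X')$. By \ref{overcoherent}, $a_+\E\in\Do(Y,X)$. Let $c$ be a
test morphism. By \ref{pairs}, $a$ and $c$ are induced by morphisms of frames
\[
(\PP',T',X')\overset{f}{\longrightarrow}(\PP,T,X)
\overset{g}{\longleftarrow}(\PP_1,T_1,X_1)
\]
with $f$ and $g$ smooth. Let $f_1$, $g_1$ be the projections from
$\PP'_1=\PP'\times_\PP\PP_1$ to $\PP_1$, $\PP'$, and put
\[
T'_1=g_1^{-1}T'\cup f_1^{-1}T_1,\qquad X'_1=g_1^{-1}X'\cap f_1^{-1}X_1 .
\]
Then $(\PP'_1,T'_1,X'_1)$ is a frame of the pair formed by
$Y'_1=Y'\times_YY_1$ and $X'_1=(X'\times_XX_1)_{\mathrm{red}}$. This pair is
properly $d$-realizable, using the product of proper formal schemes realizing
$(Y',X')$ and $(Y_1,X_1)$. Also $Y'_1$ is smooth over $Y_1$, hence over $k$. So
$c'\colon(Y'_1,X'_1)\to(Y',X')$ is a test morphism, and
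$c'^{\,!}\E\in\Di(\PP'_1,T'_1,X'_1)$.

Since $\E\simeq\RG_{X'}(\hdag T')\E$, properties (F2) and (F3) give
\[
c^!a_+\E\simeq\RG_{X_1}(\hdag T_1)\,f_{1+}g_1^!\E
\simeq f_{1+}\RG_{X'_1}(\hdag T'_1)\,g_1^!\E=f_{1+}\,c'^{\,!}\E .
\]
The map $X'_1\to X_1$ is proper and the inverse image of $Y_1$ is $Y'_1$. By
\ref{main-smooth}, the last complex lies in $\Di(\PP_1,T_1,X_1)$.
\end{proof}

\end{document}
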